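\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}^d}
\newcommand{\B}{\mathbf{B}}

\begin{document}

\title[Weighted Markov inequalities on the ball]
{An elementary proof of the Markov inequalities with doubling
weights on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $w$ be a doubling weight on the unit ball $\BB$. Li, Wang and
Wang proved that, for polynomials of degree at most $n$, the worst
case Markov factor for $L_{p,w}$, $1\le p<\infty$, is $O(n^2)$, that
this order is attained for Jacobi weights, and that the average case
Markov factor for $L_{2,w}$ is $O(n^{3/2})$. We derive all three
statements from one pointwise estimate. Its proof uses only the
classical Bernstein and Markov inequalities in one variable and a
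multiplication by a power of the symmetrized Fej\'er kernel. The
argument covers all $0<p<\infty$ and shows that the order $n^2$ is
attained for every doubling weight.
\end{abstract}

\maketitle

\section{Introduction}

Let $\BB$ be the closed unit ball and $\mathbb S^{d-1}$ the unit
sphere of $\mathbb R^d$, and let $\Pi_n^d$ consist of the real
polynomials on $\mathbb R^d$ of degree at most $n$. By a weight we
mean an integrable function $w\ge0$ on $\BB$ with positive integral.
We put
$$\|f\|_{p,w}:=\Big(\int_{\BB}|f(x)|^pw(x)dx\Big)^{1/p},\quad
0<p<\infty,\qquad w(E):=\int_Ew(x)dx,$$
call the corresponding function space $L_{p,w}$, and write
$\|\cdot\|_\infty$ for the uniform norm on $\BB$.

With $\varphi(x):=\sqrt{1-|x|^2}$, the map
$x\mapsto\bar x:=(x,\varphi(x))$ identifies $\BB$ with the upper half
of $\mathbb S^d$. The geodesic distance of the sphere then gives a
distance on $\BB$ and a family of balls,
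$$d(x,y):=\arccos(\bar x\cdot\bar y),\qquad
\B(x,r):=\{y\in\BB:\ d(x,y)\le r\}.$$
We call $w$ a doubling weight with doubling constant $L$ if
\begin{equation}\label{1.1}
w(\B(x,2r))\le L\,w(\B(x,r)),\qquad x\in\BB,\ r>0.
\end{equation}
The standard examples are the Jacobi weights
$w_\mu(x)=(1-|x|^2)^{\mu-1/2}$, $\mu\ge0$ (see \cite[Lemma 5.3]{PX}).
Throughout, $n$ is a positive integer. Both $A\ll B$ and $B\gg A$
stand for $A\le cB$ with $c$ depending only on $d$, $p$ and $L$, and
$A\asymp B$ stands for $A\ll B\ll A$.

We are interested in two ways of measuring the size of the gradient
on $\Pi_n^d$. The first is the worst case Markov factor
$$M_n^{\rm wor}(L_{p,w}):=\sup_{0\ne P\in\Pi_n^d}
\frac{\|\,|\nabla P|\,\|_{p,w}}{\|P\|_{p,w}}.$$
For the second, which is due to Bos \cite{B}, take a basis
$P_1,\dots,P_N$ of $\Pi_n^d$, $N=\binom{n+d}{d}$, that is orthonormal
in $L_{2,w}$, and a vector $\mathbf a=(a_1,\dots,a_N)$ of independent
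centered normal variables of variance $\sigma^2$. The average case
Markov factor is
$$M_n^{\rm ave}(L_{2,w}):=\mathbb E\Big(
\frac{\|\,|\nabla P_{\mathbf a}|\,\|_{2,w}}{\|P_{\mathbf a}\|_{2,w}}
\Big),\qquad P_{\mathbf a}:=\sum_{j=1}^Na_jP_j.$$

For doubling weights on $[-1,1]$, the bound $M_n^{\rm wor}\ll n^2$,
$1\le p<\infty$, is a theorem of Mastroianni and Totik
\cite[Theorem 7.4]{MT}, many of whose inequalities were carried over
to $0<p<1$ by Erd\'elyi \cite{E}. Also on the interval, Bos \cite{B}
found that $M_n^{\rm ave}\asymp n^{3/2}$ for Jacobi weights, and Wang,
Ye and Zhai \cite{WYZ} proved the upper bound for all doubling weights.

For doubling weights on $\BB$, $d\ge2$, Li, Wang and Wang
\cite[Theorems 1.1 and 1.2]{LWW} showed that, for $1\le p<\infty$,
\begin{equation}\label{1.2}
M_n^{\rm wor}(L_{p,w})\ll n^2,\qquad
M_n^{\rm wor}(L_{p,w_\mu})\asymp n^2,\qquad
M_n^{\rm ave}(L_{2,w})\ll n^{3/2}.
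\end{equation}
They differentiate a highly localized reproducing kernel. To bound its
derivatives they combine the kernel estimates of Petrushev and Xu
\cite{PX}, a multivariate Schur inequality, and Dai's polynomial
substitutes for weights \cite{D}. They then pass from $w$ to a
regularized weight by a maximal function inequality from \cite{X}. The
average case requires estimates of the Christoffel function as well,
and the sharpness is imported from the interval. Among later results
we mention the Bernstein inequalities with doubling weights in
\cite{GX,BX}, which also rest on highly localized kernels, and the
$L_2$ Markov inequality with Jacobi weights on the simplex \cite{FS}.

Our aim is to prove \eqref{1.2} with none of these tools. We obtain it
in the following form, in which the range $0<p<1$ and the lower bound
for general $w$ come at no extra cost.

\begin{thm}\label{thm1}
Let $d\ge1$ and $0<p<\infty$. For every doubling weight $w$ on $\BB$,
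and in particular for $w=w_\mu$, $\mu\ge0$,
$$M_n^{\rm wor}(L_{p,w})\asymp n^2.$$
\end{thm}

\begin{thm}\label{thm2}
Let $d\ge1$. For every doubling weight $w$ on $\BB$,
$$M_n^{\rm ave}(L_{2,w})\ll n^{3/2}.$$
\end{thm}

To estimate $\nabla P(x)$, we multiply $P$ by a polynomial with a peak
at $x$, bound the gradient of the product by its uniform norm, and
bound this norm by an integral. This device is the one by which Nevai
\cite{N} proved the unweighted trigonometric Bernstein inequality in
$L_p$, $0<p<1$. What we add is the observation that it works directly
for doubling weights on the ball, once the integral is taken against
$w(y)dy/w(\B(y,1/n))$. The multiplier need not reproduce polynomials,
and no bound on its derivatives is required, because its gradient
vanishes at the peak.

Section 2 records two inequalities in the uniform norm and two
consequences of \eqref{1.1}. The pointwise estimate is established in
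Section 3, and both theorems are deduced from it in Section 4.

\section{Preliminaries}

\subsection{Polynomial inequalities in the uniform norm}

The only polynomial inequalities that we quote are the classical ones
of Bernstein and Markov (see \cite[Chapter 4, \S1]{DL}). If $T$ is a
trigonometric polynomial of degree at most $m$ with $|T|\le1$ on
$\mathbb R$, and $q\in\Pi_m^1$ satisfies $|q|\le1$ on $[-1,1]$, then
\begin{equation}\label{2.1}
|T'(\theta)|\le m,\quad\theta\in\mathbb R,\qquad
|q'(t)|\le\min\Big\{m^2,\frac m{\sqrt{1-t^2}}\Big\},\quad |t|\le1.
\end{equation}
Their counterparts on the ball are well known (see \cite{K,S} for
sharp gradient bounds), and we include the proof. Set
$$\beta_m(x):=\min\{m^2,\ m/\varphi(x)\},\qquad x\in\BB,$$
with $\beta_m(x)=m^2$ if $|x|=1$. This function is continuous, and
$m\le\beta_m\le m^2$.

\begin{lem}\label{lem21}
If $m\ge1$ and $Q\in\Pi_m^d$, then for all $x,y,z\in\BB$,
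\begin{align}
|Q(y)-Q(z)|&\le m\,d(y,z)\,\|Q\|_\infty,\label{2.2}\\
|\nabla Q(x)|&\le2\beta_m(x)\,\|Q\|_\infty.\label{2.3}
\end{align}
\end{lem}

\begin{proof}
Assume that $\|Q\|_\infty=1$, and regard $Q$ as a polynomial on
$\mathbb R^{d+1}$ independent of the last variable. On a great circle
of $\mathbb S^d$ through $\bar y$ and $\bar z$ it is a trigonometric
polynomial of degree at most $m$ in the arc length, bounded by $1$. So
\eqref{2.1} gives \eqref{2.2}.

Write $x=|x|\xi$ with $|\xi|=1$. Applying \eqref{2.1} to
$q(t)=Q(t\xi)$, we get $|\xi\cdot\nabla Q(x)|\le\beta_m(x)$. For a
unit vector $v\perp\xi$, the curve $x\cos\theta+v\sin\theta$ lies in
$\BB$, and \eqref{2.1} at $\theta=0$ gives
$|v\cdot\nabla Q(x)|\le m\le\beta_m(x)$. This proves \eqref{2.3}.
\end{proof}

\subsection{Doubling weights}

From now on $0<p<\infty$, the weight $w$ satisfies \eqref{1.1}, and
$$s:=\log_2L,\qquad V_n(x):=w(\B(x,1/n)).$$
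Using \eqref{1.1} $\lceil\log_2\lambda\rceil$ times, we find that
\begin{equation}\label{2.4}
w(\B(x,\lambda r))\le L\lambda^s\,w(\B(x,r)),\qquad\lambda\ge1.
\end{equation}
In particular, $V_n\ge w(\BB)/(L(\pi n)^s)>0$. The next two estimates
are standard.

\begin{lem}\label{lem22}
For all $x,y\in\BB$,
\begin{gather}
V_n(x)\le L(1+nd(x,y))^s\,V_n(y),\label{2.5}\\
\int_{\BB}\frac{w(z)dz}{(1+nd(z,y))^{s+1}}\le(s+1)L\,V_n(y).\label{2.6}
\end{gather}
\end{lem}

\begin{proof}
Since $\B(x,1/n)\subset\B(y,(1+nd(x,y))/n)$, \eqref{2.5} follows from
\eqref{2.4}. By Fubini's theorem, the integral in \eqref{2.6} equals
$$(s+1)\int_1^\infty w(\{z:\ 1+nd(z,y)\le\lambda\})\,
\frac{d\lambda}{\lambda^{s+2}}.$$
The set appearing here lies in $\B(y,\lambda/n)$, so the integrand is
at most $LV_n(y)\lambda^{-2}$.
\end{proof}

\section{Pointwise estimates of polynomials and their gradients}

We start with an inequality of Nikolskii type. As usual, it holds
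because a polynomial stays large near a point of maximum modulus.

\begin{lem}\label{lem31}
If $m\ge n$ and $Q\in\Pi_m^d$, then
$$\|Q\|_\infty^p\le2^pL\Big(\frac{4m}n\Big)^s
\int_{\BB}|Q(y)|^p\,\frac{w(y)dy}{V_n(y)}.$$
\end{lem}

\begin{proof}
Choose $z\in\BB$ with $|Q(z)|=\|Q\|_\infty$, and let
$E:=\B(z,\frac1{2m})$. For $y\in E$, \eqref{2.2} and \eqref{2.4} give
$$|Q(y)|\ge\tfrac12\|Q\|_\infty,\qquad
V_n(y)\le w(\B(z,2/n))\le L(4m/n)^s\,w(E).$$
It remains to restrict the integral to $E$.
\end{proof}

Next we construct the multiplier. Fast decreasing polynomials on the
ball are known (see \cite[Lemma 5.8]{PX}), and symmetrizing a kernel
in the last coordinate of the sphere is a familiar way to obtain such
polynomials (compare \cite{X}). We arrange for the maximum to lie
exactly at a prescribed point. Let $T_n(\cos\theta)=\cos n\theta$ be
the Chebyshev polynomial, and let
$$F_n(t):=\frac{1-T_n(t)}{n^2(1-t)}\in\Pi_{n-1}^1$$
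be the normalized Fej\'er kernel. From $T_n'(1)=n^2$ and
$T_n''(1)=n^2(n^2-1)/3$ we get
\begin{equation}\label{3.1}
F_n(1)=1,\qquad F_n'(1)=(n^2-1)/6,
\end{equation}
and for $0<\theta\le\pi$,
\begin{equation}\label{3.2}
0\le F_n(\cos\theta)=\Big(\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\Big)^2
\le\min\Big\{1,\frac{\pi^2}{n^2\theta^2}\Big\}\ll(1+n\theta)^{-2}.
\end{equation}
We fix the integer $k:=\lceil(s+1)/(2p)\rceil$, so that $2kp\ge s+1$.

\begin{lem}\label{lem32}
For each $x\in\BB$ there is a polynomial $K_x\in\Pi_{2kn}^d$ with
$K_x(x)=1$ and
$$0\le K_x(y)\le1,\qquad K_x(y)^p\ll(1+nd(x,y))^{-s-1},\qquad y\in\BB.$$
\end{lem}

\begin{proof}
Put $t_\pm:=x\cdot y\pm\varphi(x)\varphi(y)$ and
$$H(y):=1-\big(1-F_n(t_+)\big)\big(1-F_n(t_-)\big).$$
This is a polynomial of degree at most $2n$ in $(y,\varphi(y))$ that
contains only even powers of $\varphi(y)$. As $\varphi(y)^2=1-|y|^2$,
we have $H\in\Pi_{2n}^d$. At $y=x$ we have $t_+=1$, so $H(x)=1$. Since
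$-1\le t_-\le t_+=\cos d(x,y)$, \eqref{3.2} shows that $0\le H(y)\le1$
and
$$H(y)\le F_n(t_+)+F_n(t_-)\ll(1+nd(x,y))^{-2}.$$
Take $K_x:=H^k$.
\end{proof}

The two lemmas yield the estimate on which both theorems rest.

\begin{thm}\label{thm33}
For all $P\in\Pi_n^d$ and $x\in\BB$,
\begin{equation}\label{3.3}
|P(x)|^p+\frac{|\nabla P(x)|^p}{\beta_n(x)^p}
\ll\int_{\BB}\frac{|P(y)|^p}{(1+nd(x,y))^{s+1}}\,\frac{w(y)dy}{V_n(y)}
\ll\frac{\|P\|_{p,w}^p}{V_n(x)}.
\end{equation}
\end{thm}

\begin{proof}
The second inequality is immediate from \eqref{2.5}. Both sides of the
first are continuous in $x$, so we may assume that $|x|<1$. Then $x$
is an interior maximum point of $K_x$, and $\nabla K_x(x)=0$. The
polynomial $Q:=PK_x$, of degree at most $m:=(2k+1)n$, therefore
satisfies
$$Q(x)=P(x),\qquad\nabla Q(x)=\nabla P(x).$$
By \eqref{2.3}, the bound $\beta_m\le(2k+1)^2\beta_n$, and Lemma
\ref{lem31},
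$$|P(x)|^p+\frac{|\nabla P(x)|^p}{\beta_n(x)^p}\ll\|Q\|_\infty^p
\ll\int_{\BB}|P(y)|^pK_x(y)^p\,\frac{w(y)dy}{V_n(y)}.$$
Inserting the bound for $K_x^p$ from Lemma \ref{lem32} finishes the
proof.
\end{proof}

\section{Proofs of Theorems 1.1 and 1.2}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $P\in\Pi_n^d$. We integrate the first inequality in \eqref{3.3}
against $w(x)dx$. Since $\beta_n\le n^2$, Fubini's theorem and
\eqref{2.6} give
$$\|\,|\nabla P|\,\|_{p,w}^p\ll n^{2p}\int_{\BB}|P(y)|^p
\Big(\int_{\BB}\frac{w(x)dx}{(1+nd(x,y))^{s+1}}\Big)\frac{w(y)dy}{V_n(y)}
\ll n^{2p}\|P\|_{p,w}^p.$$
This is the upper bound.

For the lower bound, let $e:=(1,0,\dots,0)$ and
$R(y):=F_n(y_1)^k\in\Pi_{kn}^d$. As $y_1=\cos d(y,e)$, the estimates
\eqref{3.2}, \eqref{2.6} and \eqref{2.4} show that
$$\|R\|_{p,w}^p\ll V_n(e)\ll V_{kn}(e).$$
We apply \eqref{3.3}, with $kn$ in place of $n$, to the value of the
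polynomial $\partial_1R$ at $e$. In view of \eqref{3.1},
$$\Big(\frac{k(n^2-1)}6\Big)^p=|\partial_1R(e)|^p
\ll\frac{\|\partial_1R\|_{p,w}^p}{V_{kn}(e)}
\ll\frac{\|\,|\nabla R|\,\|_{p,w}^p}{\|R\|_{p,w}^p}.$$
Hence $M_{kn}^{\rm wor}(L_{p,w})\gg n^2$ for $n\ge2$. Since
$M_n^{\rm wor}(L_{p,w})$ is nondecreasing in $n$ and at least $1$
(take $P(y)=y_1$), it follows that $M_n^{\rm wor}(L_{p,w})\gg n^2$ for
all $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
As in \cite{B,LWW}, we first reduce the problem to a trace. We have
$\|P_{\mathbf a}\|_{2,w}=|\mathbf a|$, and by symmetry the unit vector
$\mathbf u:=\mathbf a/|\mathbf a|$ satisfies
$\mathbb E(u_iu_j)=\delta_{ij}/N$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{4.1}
M_n^{\rm ave}(L_{2,w})^2\le\mathbb E\,\|\,|\nabla P_{\mathbf u}|\,\|_{2,w}^2
=\frac1N\sum_{i=1}^d\int_{\BB}S_i(x)w(x)dx,
\end{equation}
where $S_i(x):=\sum_{j=1}^N(\partial_iP_j(x))^2$. For fixed $x$ and
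$i$, the polynomial $P:=\sum_j\partial_iP_j(x)P_j$ satisfies
$\partial_iP(x)=\|P\|_{2,w}^2=S_i(x)$. So \eqref{3.3} with $p=2$ gives
$S_i(x)\ll\beta_n(x)^2/V_n(x)$. Because $N\ge n^d/d!$, the theorem
follows from \eqref{4.1} once we show that
\begin{equation}\label{4.2}
\int_{\BB}\beta_n(x)^2\,\frac{w(x)dx}{V_n(x)}\ll n^{d+3}.
\end{equation}

If a measurable set $E\subset\BB$ has diameter at most $1/n$ in the
distance $d$, then $V_n\ge w(E)$ on $E$, and so
\begin{equation}\label{4.3}
\int_E\frac{w(x)dx}{V_n(x)}\le1.
\end{equation}
Write the points of $\BB$ as $x=\xi\cos t$ with
$\xi\in\mathbb S^{d-1}$ and $0\le t\le\pi/2$, so that
$\bar x=(\xi\cos t,\sin t)$. Moving along a meridian and then along a
parallel, we see that
$$d(\xi\cos t,\xi'\cos t')\le|t-t'|+\arccos(\xi\cdot\xi').$$
The sphere $\mathbb S^{d-1}$ can be covered by $\ll n^{d-1}$ caps of
geodesic diameter at most $\frac1{2n}$. Therefore each layer
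$$A_j:=\Big\{x\in\BB:\ \frac j{2n}\le t<\frac{j+1}{2n}\Big\},
\qquad j=0,1,\dots,$$
is covered by $\ll n^{d-1}$ sets to which \eqref{4.3} applies. On
$A_j$ we have $\varphi(x)=\sin t\ge j/(\pi n)$, and hence
$\beta_n(x)\ll n^2/(j+1)$. Consequently,
$$\int_{\BB}\beta_n(x)^2\,\frac{w(x)dx}{V_n(x)}
\ll\sum_{j=0}^\infty\frac{n^4}{(j+1)^2}\,n^{d-1}\ll n^{d+3},$$
which is \eqref{4.2}.
\end{proof}

\end{document}
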